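\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=cyan]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ob}{\mathscr{O}}
\newcommand{\Oin}{\Omega_{\rm in}}
\newcommand{\Oout}{\Omega_{\rm out}}
\newcommand{\capp}{\operatorname{cap}_p}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dd}{\,{\rm d}}

\begin{document}
\title[A strict Faber-Krahn type inequality for every $p>1$]{A strict Faber-Krahn type inequality and the strong comparison principle for every $p>1$}
\author{Claude}
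\date{Autonomous unpublished manuscript}

\begin{abstract}
For $d\geq2$ and every $1<p<\infty$, we determine the cases of equality in the Faber-Krahn type inequality under polarization for the first eigenvalue of the $p$-Laplace operator. The domain is any bounded domain in $\R^d$, and a symmetric Neumann part of the boundary is allowed. The main step is a strong comparison principle for $-\Delta_pu=f$ with a non-vanishing Lipschitz source, which was open for $1<p\leq\frac32$. We show by examples that the symmetry of the Neumann part cannot be dropped. As applications, for all $p>1$ we obtain the strict monotonicity of the first eigenvalue under translations and rotations of an obstacle, and on eccentric annuli with the Neumann condition on the outer sphere.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
Among all domains of a given volume, the ball has the least first Dirichlet eigenvalue. This was predicted by Rayleigh for planar membranes and proved by Faber~\cite{Faber} and Krahn~\cite{Krahn}. It remains true for the first Dirichlet eigenvalue $\lambda_1$ of the operator $\Delta_pu={\rm div}(|\nabla u|^{p-2}\nabla u)$, $1<p<\infty$. One way to reach such inequalities is polarization, a two-point rearrangement that goes back to Wolontis~\cite{Wolontis} and whose iterates approximate the Schwarz symmetrization~\cite{BS}. In this article $d\geq2$, a domain is a non-empty connected open set, $\mathscr H$ is the family of open half-spaces of $\R^d$, and $\sigma_H$ is the reflection in $\partial H$.

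\begin{definition}[Polarization]
Let $H\in\mathscr H$. For $A\subseteq\R^d$, set
\[
P_H(A)=\big[(A\cup\sigma_H(A))\cap H\big]\cup\big[A\cap\sigma_H(A)\big],\qquad P^H(A)=\sigma_H(P_H(A)).
\]
For a function $u$ on a set $D=\sigma_H(D)$, set $P_H(u)=\max\{u,u\circ\sigma_H\}$ in $D\cap H$ and $P_H(u)=\min\{u,u\circ\sigma_H\}$ in $D\setminus H$.
\end{definition}

Polarization changes neither the norm of a function nor that of its gradient, so $\lambda_1(P_H(\Omega))\leq\lambda_1(\Omega)$. For the same reason, the rearrangement by itself gives no information on the case of equality. Anoop and Ashok Kumar~\cite[Theorem~1.3]{AA} proved that, for a bounded Lipschitz domain and $p>\frac{2d+2}{d+2}$, equality forces
\begin{equation}\label{eq:trivial}
P_H(\Omega)=\Omega\quad\text{or}\quad P_H(\Omega)=\sigma_H(\Omega).
\end{equation}
Their theorem also covers two mixed eigenvalues of a Lipschitz domain $\Omega=\Oout\setminus\overline{\Oin}$ with $\Oin\subset\subset\Oout$:
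\begin{itemize}
\item $\nu_1(\Omega)$, with the Neumann condition on $\partial\Oin$ and the Dirichlet condition on $\partial\Oout$;
\item $\tau_1(\Omega)$, with the Dirichlet condition on $\partial\Oin$ and the Neumann condition on $\partial\Oout$.
\end{itemize}
In both cases the Neumann part is assumed to be symmetric in $\partial H$.

The restriction on $p$ comes from the strong comparison principle of Damascelli and Sciunzi~\cite{DS,Sciunzi}. Le~\cite{Le} recently extended this principle to $p>\frac32$ in all dimensions, and with his result the argument of~\cite{AA} gives~\eqref{eq:trivial} for $p>\frac32$. He also shows that the underlying weighted Sobolev space method cannot go further, and he leaves the range $1<p\leq\frac32$ as an open problem. Strict inequalities for all $p>1$ are known for Dirichlet eigenvalues of eccentric annuli~\cite{ABS,BK}, where the geometry allows one to avoid the comparison principle, and for nonlocal operators~\cite{AB1,AB2}.

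We treat the whole range $1<p<\infty$, with no regularity of the Dirichlet boundary. The boundary conditions are encoded by a pair of sets:
\begin{enumerate}[label={$\bf(A_{\arabic*})$},start=0]
\item\label{A0} $D$ is either $\R^d$ or a domain with compact Lipschitz boundary, $\Omega\subset D$ is a bounded domain, and $\capp(D\setminus\Omega)>0$.
\end{enumerate}
Here $\capp$ is the Sobolev $p$-capacity, `q.e.' means outside a set of capacity zero, and Sobolev functions are taken quasicontinuous. Let $p^*=\frac{dp}{d-p}$ if $p<d$, and $p^*=\infty$ otherwise. For a bounded open set $\Omega\subset D$ and $1\leq q<p^*$, define
\begin{gather*}
W_D(\Omega)=\big\{u\in W^{1,p}(D):u=0\text{ q.e. in }D\setminus\Omega\big\},\\
\gamma_{1,q}(\Omega)=\inf\Big\{\int_\Omega|\nabla u|^p\dd x:u\in W_D(\Omega),\ \int_\Omega|u|^q\dd x=1\Big\}.
\end{gather*}
Thus $\gamma_{1,p}(\Omega)$ is the first eigenvalue of $-\Delta_p$ with the Dirichlet condition on $\partial\Omega\cap D$ and the Neumann condition on $\partial\Omega\cap\partial D$. The choices $D=\R^d$, $D=\R^d\setminus\overline{\Oin}$ and $D=\Oout$ give $\lambda_1$, $\nu_1$ and $\tau_1$ respectively (see~\cite[Theorem~4.5]{HKM}). The case $q=1$ corresponds to the torsional rigidity. Our main result is the following.

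\begin{theorem}\label{thm:FK}
Let $1<p<\infty$ and $1\leq q<p^*$. Let $D$ and $\Omega$ satisfy~\ref{A0}, and let $H\in\mathscr H$ be such that $\sigma_H(D)=D$. Then
\begin{equation}\label{eq:FK}
\gamma_{1,q}(P_H(\Omega))\leq\gamma_{1,q}(\Omega).
\end{equation}
\begin{enumerate}[label={\rm(\roman*)}]
\item Equality holds in~\eqref{eq:FK} if and only if
\[
\capp\big(P_H(\Omega)\,\triangle\,\Omega\big)=0\quad\text{or}\quad\capp\big(P_H(\Omega)\,\triangle\,\sigma_H(\Omega)\big)=0.
\]
\item If $p>d$, or if $\Omega$ is the interior of its closure (for instance, if $\Omega$ is Lipschitz), then equality holds if and only if~\eqref{eq:trivial} holds.
\end{enumerate}
\end{theorem}

The proof rests on the next theorem, which answers the question of~\cite{Le}.

\begin{theorem}[Strong comparison principle]\label{thm:SCP}
Let $1<p<\infty$, let $G\subseteq\R^d$ be a domain, let $J$ be an open interval, and let $f:G\times J\times\R^d\to\R$ be locally Lipschitz. Let $u,v\in C^1(G)$ take values in $J$ and satisfy, in the weak sense,
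\[
-\Delta_pu\leq f(x,u,\nabla u),\qquad-\Delta_pv\geq f(x,v,\nabla v),\qquad u\leq v\qquad\text{in }G.
\]
Assume that $f(x,u(x),0)\neq0$ at every point where $u(x)=v(x)$ and $\nabla u(x)=0$. Then either $u<v$ in $G$ or $u\equiv v$ in $G$.
\end{theorem}

\begin{remark}
\begin{enumerate}[label=(\roman*)]
\item In~\cite[Theorem~1.4]{DS} and~\cite[Theorem~3]{Le}, one of the two functions, say $u$, is a positive solution of $-\Delta_pu=g(u)$ with $g$ positive and locally Lipschitz on $(0,\infty)$, and $-\Delta_pu+\Lambda u\leq-\Delta_pv+\Lambda v$. This is the case $f(x,s,\xi)=g(u(x))+\Lambda(u(x)-s)$ of Theorem~\ref{thm:SCP}.
\item We do not linearize across the critical set. Instead, we maximize a penalized difference quotient of $u(y)-v(x)$ over short segments $[x,y]$ in the closure of $\{u<v\}$. The penalty is additive under splitting of the segment, and this keeps an optimal segment away from the contact set. The source term then bounds the gradient at its ends from below. The doubling of variables is a method from the theory of viscosity solutions~\cite{IL,CIL}, and the penalty was suggested by Caffarelli's suprema over balls of variable radius~\cite{Caf}.
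\end{enumerate}
\end{remark}

It is asked in~\cite[Remark~1.4]{AA} whether the symmetry of the Neumann part can be removed. Call $H$ \emph{admissible} for $\Omega=\Oout\setminus\overline{\Oin}$ if $\sigma_H(\Oin)\subset\subset\Oout$. Then $P_H(\Omega)=P_H(\Oout)\setminus P^H(\overline{\Oin})$, and $\nu_1(P_H(\Omega))$ and $\tau_1(P_H(\Omega))$ refer to this decomposition. The answer is negative, even if a constant factor is allowed.

\begin{theorem}\label{thm:counter}
Let $1<p<\infty$ and $N>0$. There are a bounded Lipschitz domain $\Omega=\Oout\setminus\overline{\Oin}$, with $\Oin\subset\subset\Oout$ simply connected, and an admissible $H$ such that $\nu_1(P_H(\Omega))>N\nu_1(\Omega)$. The same statement holds for $\tau_1$.
\end{theorem}

\subsection*{Applications to domain variations}
As in~\cite{AA}, we realize motions of an obstacle as polarizations. We assume:
\begin{enumerate}[label={$\bf(A_{\arabic*})$},start=1]
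\item\label{A1} $D$ is as in~\ref{A0}, $\Omega\subseteq D$ is a bounded domain, and $\Ob\subset\R^d$ is a compact set of positive measure.
\end{enumerate}
The next two theorems extend the strict monotonicity in~\cite[Theorems~1.5 and~1.8]{AA} to all $p>1$ and to non-smooth sets.

\medskip
\noindent\textbf{Translations of the obstacle.} For $h\in\mathbb S^{d-1}$ and $s\in\R$, put $H_s=\{x:x\cdot h<s\}$ and $\Ob_s=sh+\Ob$. The set $\Ob$ is \emph{Steiner symmetric} with respect to $\partial H_0$ if $\sigma_{H_0}(\Ob)=\Ob$ and every line parallel to $h$ meets $\Ob$ in a convex set.

\begin{theorem}\label{thm:trans}
Let $1<p<\infty$ and $1\leq q<p^*$. Assume~\ref{A1} with $D=\R^d$, and let $\Ob$ be Steiner symmetric with respect to $\partial H_0$. Let $I$ be an interval such that, for each $s\in I$, we have $P_{H_s}(\Omega)=\Omega$, $\Ob_s\subset\Omega$, and $\Omega\setminus\Ob_s$ is connected. Then $s\mapsto\gamma_{1,q}(\Omega\setminus\Ob_s)$ is strictly decreasing on $I$.
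\end{theorem}

\noindent\textbf{Rotations of the obstacle.} A set $A$ is \emph{foliated Schwarz symmetric} about $\eta\in\mathbb S^{d-1}$ if $x\in A$, $|y|=|x|$ and $y\cdot\eta\geq x\cdot\eta$ imply $y\in A$. For such an obstacle and $\xi\in\mathbb S^{d-1}$, let $\Ob^\xi$ be the image of $\Ob$ under any orthogonal map that takes $\eta$ to $\xi$.

\begin{theorem}\label{thm:rot}
Let $1<p<\infty$ and $1\leq q<p^*$. Assume~\ref{A1} with $D$ radial about the origin. Let $\Omega$ and $\Ob$ be foliated Schwarz symmetric about $\eta$, and assume that neither agrees almost everywhere with a set that is radial about the origin. If $\xi'\cdot\eta<\xi\cdot\eta$, $\Ob^\xi\cup\Ob^{\xi'}\subset\Omega$ and $\Omega\setminus\Ob^\xi$ is connected, then
$\gamma_{1,q}(\Omega\setminus\Ob^{\xi'})<\gamma_{1,q}(\Omega\setminus\Ob^{\xi})$.
\end{theorem}

\noindent\textbf{Eccentric annuli with an outer Neumann boundary.} For $p=2$, Anoop, Ashok Kumar and Kesavan~\cite{AAK} proved that $\tau_1$ strictly decreases as a spherical hole moves away from the centre of a ball. The case $p\neq2$ is stated as open in~\cite[Remark~1.7]{AA}. Theorem~\ref{thm:FK} does not apply, because the relevant reflections do not preserve the outer sphere. We settle this case using Theorem~\ref{thm:SCP}.

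\begin{theorem}\label{thm:annulus}
Let $1<p<\infty$ and $0<r<R$. Then $s\mapsto\tau_1\big(B_R(0)\setminus\overline B_r(se_1)\big)$ is strictly decreasing on $[0,R-r)$.
\end{theorem}

Section~\ref{sec:prelim} collects the facts on polarization, capacity and maximum principles that we use. Theorem~\ref{thm:SCP} is proved in Section~\ref{sec:SCP}, and Theorem~\ref{thm:FK} in Section~\ref{sec:FK}. Section~\ref{sec:mono} contains the proofs of the three monotonicity theorems. In Section~\ref{sec:examples} we prove Theorem~\ref{thm:counter} and discuss the remaining hypotheses.

\section{Preliminaries}\label{sec:prelim}
\subsection{Polarization of sets and functions}
The following facts can be found in~\cite[Section~2]{AA}; see also~\cite{BS}. The set identities and the equality of the $L^q$ norms are checked on each pair $\{x,\sigma_H(x)\}$.

\begin{proposition}\label{prop:pol}
Let $H\in\mathscr H$ and $A,C\subseteq\R^d$.
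\begin{enumerate}[label={\rm(\roman*)}]
\item $P_H(\sigma_H(A))=P_H(A)$, and $P_H(A)\,\triangle\,A=A_H\cup\sigma_H(A_H)$, where $A_H=(P_H(A)\cap H)\setminus A$.
\item If $A$ is a domain, then $P_H(A)$ is open and $P_H(A)\cap H$ is a domain.
\item If $C\cup\sigma_H(C)\subseteq A$, then $P_H(A\setminus C)=P_H(A)\setminus P^H(C)$.
\item If $D=\sigma_H(D)$ is open and $u\in W^{1,p}(D)$, then $P_H(u)\in W^{1,p}(D)$, $\|\nabla P_H(u)\|_p=\|\nabla u\|_p$, and $\|P_H(u)\|_q=\|u\|_q$ for every $q\geq1$.
\end{enumerate}
\end{proposition}

\subsection{Capacity and minimizers}
A function is quasicontinuous if it becomes continuous after the removal of an open set of arbitrarily small capacity. Two quasicontinuous functions that agree a.e.\ in an open set agree q.e.\ there, and a convergent sequence in $W^{1,p}$ has a subsequence that converges q.e.; see~\cite[Chapter~4]{HKM}. Sets of capacity zero have measure zero, and for $p>d$ they are empty.

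\begin{lemma}\label{lem:quasi}
Let $\varphi$ be quasicontinuous in a domain $G$. If $E=\{x\in G:\varphi(x)=0\}$ is open and non-empty, then $\varphi=0$ q.e.\ in $G$.
\end{lemma}
\begin{proof}
By the embedding $W^{1,p}(\R)\subset L^\infty(\R)$ and Fubini's theorem, the projection of an open set $O$ on a coordinate hyperplane has $(d-1)$-dimensional measure at most $C\capp(O)$. Hence $\varphi$ is continuous on $G\cap L$ for almost every line $L$ parallel to a coordinate axis. For such a line, $E\cap L$ is open and closed in $G\cap L$, so the characteristic function of $E$ is locally constant on $G\cap L$. Its distributional gradient in $G$ therefore vanishes. As $G$ is connected and $|E|>0$, we get $\varphi=0$ a.e., and hence q.e.
\end{proof}

\begin{proposition}\label{prop:min}
Let $D$ and $\Omega$ be as in~\ref{A0}, except that $\Omega$ may be disconnected. Then $\gamma=\gamma_{1,q}(\Omega)$ is positive and has a non-negative minimizer. Every non-negative minimizer agrees q.e.\ in $\Omega$ with a weak solution $u\in C^1(\Omega)$ of $-\Delta_pu=\gamma u^{q-1}$. On each component of $\Omega$, either $u>0$ or $u\equiv0$.
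\end{proposition}
\begin{proof}
The space $W_D(\Omega)$ is closed in $W^{1,p}(D)$, embeds compactly in $L^p$ and $L^q$, and contains no non-zero constant. So the Poincar\'e inequality holds in it, and the direct method gives a minimizer, which we may replace by its modulus. The equation is the Euler-Lagrange equation. For $q=1$ it reads $-\Delta_pu=\gamma$, and is obtained using $\|u+\varepsilon\varphi\|_1\geq\int(u+\varepsilon\varphi)\dd x$. Solutions are locally bounded~\cite{Serrin} and hence of class $C^1$~\cite{DiB,Tol}. The last assertion follows from Proposition~\ref{prop:Vaz} below.
\end{proof}

\subsection{Maximum principles}
We use V\'azquez's strong maximum principle and boundary point lemma~\cite[Theorem~5]{Vaz} in the following form.

\begin{proposition}\label{prop:Vaz}
Let $B$ be an open ball, and let $v\in C^1(\overline B)$ be non-constant with $-\Delta_pv\geq0$ in $B$. If $v$ attains its minimum over $\overline B$ at $z$, then $z\in\partial B$ and $\nabla v(z)$ is a positive multiple of the inner normal to $B$ at $z$.
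\end{proposition}

Note that $v$ is non-constant whenever $-\Delta_pv$ is bounded below by a positive function. For $\xi\neq0$, let
\[
\mathbf A(\xi)=|\xi|^{p-2}\Big(I+(p-2)\frac{\xi\otimes\xi}{|\xi|^2}\Big),\qquad\mathbf S(\xi)=\mathbf A(\xi)^{1/2}.
\]
The matrix $\mathbf A(\xi)$ is the derivative of $\xi\mapsto|\xi|^{p-2}\xi$ and is positive definite. The map $\mathbf S$ is smooth on $\R^d\setminus\{0\}$ and homogeneous of degree $\frac{p-2}2$. On any open set where the segment $[\nabla u,\nabla v]$ avoids the origin,
\begin{equation}\label{eq:lin}
\Delta_pv-\Delta_pu={\rm div}\big(\mathbf B\nabla(v-u)\big),\qquad\mathbf B=\int_0^1\mathbf A\big((1-s)\nabla u+s\nabla v\big)\dd s.
\end{equation}
This gives the classical comparison principle away from critical points.

\begin{lemma}\label{lem:classical}
Let $u,v$ be as in Theorem~\ref{thm:SCP}, and let $U=\{x\in G:u(x)<v(x)\}$. Then $\nabla u=\nabla v=0$ on $G\cap\partial U$.
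\end{lemma}
\begin{proof}
At $z\in G\cap\partial U$ the function $w=v-u\geq0$ vanishes, so $\nabla u(z)=\nabla v(z)$. Suppose this vector is not zero. Near $z$, the matrix $\mathbf B$ is then bounded and uniformly elliptic, and $-{\rm div}(\mathbf B\nabla w)\geq-C(w+|\nabla w|)$. The weak Harnack inequality~\cite[Theorem~8.18]{GT} gives $w\equiv0$ near $z$, which contradicts $z\in\partial U$.
\end{proof}

The next lemma is a second derivative test for two points.

\begin{lemma}\label{lem:sums}
Let $u,v\in C^1(G)$ satisfy $-\Delta_pu\leq g_1$ and $-\Delta_pv\geq g_2$ weakly, with $g_1,g_2$ continuous. Suppose that $(x',y')\mapsto u(y')-v(x')-\ell(x',y')$ has a local maximum at $(x,y)\in G\times G$, that $\ell$ is $C^2$ near $(x,y)$, and that $\nabla v(x)$ and $\nabla u(y)$ are non-zero. For $\beta\geq0$, put $a_i=\mathbf S(\nabla v(x))e_i$ and $b_i=\beta\,\mathbf S(\nabla u(y))e_i$. Then
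\[
g_2(x)-\beta^2g_1(y)\leq\sum_{i=1}^dD^2\ell(x,y)\big[(a_i,b_i),(a_i,b_i)\big].
\]
\end{lemma}
\begin{proof}
We first check that the inequalities hold in the viscosity sense at non-critical points. Let $\varphi\in C^2$ touch $u$ from above at a point $z$ with $\nabla u(z)\neq0$, and suppose that $-\Delta_p\varphi(z)>g_1(z)$. After adding $|\cdot-z|^4$ to $\varphi$, we may assume that the contact is strict. In a small ball about $z$ we have $\nabla\varphi\ne0$ and $-\Delta_p\varphi>g_1$. For small $\varepsilon>0$, the function $\psi=(u-\varphi+\varepsilon)_+$ has compact support in this ball, and
\[
0\leq\int\big(|\nabla u|^{p-2}\nabla u-|\nabla\varphi|^{p-2}\nabla\varphi\big)\cdot\nabla\psi\leq\int(g_1+\Delta_p\varphi)\psi<0,
\]
a contradiction. The argument for $v$ is the same.

By the theorem on sums~\cite[Theorem~3.2]{CIL}, for each $\varepsilon>0$ there are symmetric matrices $X,Y$ with $(\nabla u(y),Y)\in\overline J^{2,+}u(y)$ and $(\nabla v(x),X)\in\overline J^{2,-}v(x)$ such that
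\[
Yb\cdot b-Xa\cdot a\leq D^2\ell(x,y)\big[(a,b),(a,b)\big]+\varepsilon(|a|^2+|b|^2)\quad\text{for all }a,b\in\R^d.
\]
By continuity, the viscosity inequalities pass to these limiting jets:
\[
-\tr\big(\mathbf A(\nabla u(y))Y\big)\leq g_1(y),\qquad-\tr\big(\mathbf A(\nabla v(x))X\big)\geq g_2(x).
\]
Now take $(a,b)=(a_i,b_i)$, sum over $i$, and let $\varepsilon\to0$.
\end{proof}

\section{The strong comparison principle}\label{sec:SCP}
In this section we prove Theorem~\ref{thm:SCP}. Write $w=v-u$, $U=\{w>0\}$, $f_u(x)=f(x,u(x),\nabla u(x))$, and define $f_v$ in the same way. We suppose that $\emptyset\neq U\neq G$ and derive a contradiction.

Since $G$ is connected, $G\cap\partial U\neq\emptyset$. Take a point of $U$ close to this set, and the largest open ball $B\subseteq U$ centred there. Then $\overline B\subset G$, and $\partial B$ contains a point of $\partial U$, which we take as the origin. By Lemma~\ref{lem:classical}, $\nabla u(0)=\nabla v(0)=0$, so $f_u(0)=f_v(0)\neq0$. Replacing $(u,v,f)$ by $(-v,-u,-f(x,-s,-\xi))$ if necessary, we assume that this number is positive. Writing $B_R=B_R(0)$, choose $R,c_0,M>0$ such that
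\[
\overline B_{3R}\subset G,\qquad f_u,f_v\geq c_0\quad\text{and}\quad|\nabla u|,|\nabla v|\leq M\quad\text{on }\overline B_{3R}.
\]
Let $K=\overline U\cap\overline B_{3R}$. By Lemma~\ref{lem:classical},
\begin{equation}\label{eq:crit}
z\in K\text{ and }w(z)=0\quad\Longrightarrow\quad\nabla u(z)=\nabla v(z)=0.
\end{equation}
Fix an integer $k\geq3$, and then $Q>1$, such that
\begin{equation}\label{eq:kQ}
\theta:=\frac1{k-1}<p-1,\qquad(\rho-1)^k\geq M\rho\quad\text{for all }\rho\geq Q,
\end{equation}
and put $\Lambda=Q/R^2$. For $x,y\in\R^d$, $t>0$ and $s\in[0,1]$, define
\[
z_s=x+s(y-x),\qquad\rho=\frac{|y-x|}t,\qquad\omega_s=\rho-1+\Lambda|z_s|^2,\qquad\ell(x,y,t)=t\int_0^1(\omega_s)_+^k\dd s.
\]
For $0<s<1$, the triples $(x,z_s,st)$ and $(z_s,y,(1-s)t)$ have the same $\rho$ as $(x,y,t)$. Therefore
\begin{equation}\label{eq:add}
\ell(x,z_s,st)=t\int_0^s(\omega_{s'})_+^k\dd s',\qquad\ell(z_s,y,(1-s)t)=t\int_s^1(\omega_{s'})_+^k\dd s'.
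\end{equation}
For a parameter $0<T\leq R/Q$, we maximize
\[
\Phi(x,y,t)=\frac{u(y)-v(x)-\ell(x,y,t)}t\quad\text{over}\quad\mathcal K_T=\big\{(x,y,t):[x,y]\subseteq K,\ 0<t\leq T\big\}.
\]

\begin{lemma}\label{lem:exist}
The supremum $\mu$ of $\Phi$ over $\mathcal K_T$ is positive and is attained. Every $(x,y,t)\in\mathcal K_T$ with $\Phi(x,y,t)>0$ satisfies
\begin{equation}\label{eq:apriori}
0<\rho<Q,\qquad w(x)\leq MQt,\qquad0<u(y)-v(x)\leq MQt,\qquad[x,y]\subset B_{2R}.
\end{equation}
\end{lemma}
\begin{proof}
We have $u(y)-v(x)=u(y)-u(x)-w(x)\leq M\rho t-w(x)$. So $\Phi>0$ implies
\begin{equation}\label{eq:pos}
\frac{w(x)}t+\int_0^1(\omega_s)_+^k\dd s<M\rho.
\end{equation}
Since $\omega_s\geq\rho-1$, this and~\eqref{eq:kQ} give $0<\rho<Q$, and the next two bounds in~\eqref{eq:apriori} follow. If $[x,y]$ did not meet $B_R$, then $\omega_s\geq Q-1$ for all $s$, and the integral in~\eqref{eq:pos} would be at least $MQ$. So $[x,y]$ meets $B_R$. Its length is less than $QT\leq R$, and hence it lies in $B_{2R}$. This proves~\eqref{eq:apriori}, and also $\mu\leq MQ$.

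Let $B'\subset B\cap B_{R}$ be a small ball with $0\in\partial B'$. As $-\Delta_pv\geq c_0$ in $B'$ and $\nabla v(0)=0$, Proposition~\ref{prop:Vaz} gives $x\in\overline{B'}$ with $v(x)<v(0)=u(0)$. Clearly $[x,0]\subseteq K$. If $B'$ is small enough, then $|x|/T+\Lambda|x|^2\leq1$, so that $\ell(x,0,T)=0$. Thus $\mu\geq\Phi(x,0,T)>0$.

Let $(x_n,y_n,t_n)$ be a maximizing sequence with $\Phi>0$, converging to $(x,y,t)$. If $t=0$, then~\eqref{eq:apriori} gives $x=y\in K$ and $w(x)=0$, so $\nabla u(x)=0$ by~\eqref{eq:crit}. But then
\[
\Phi(x_n,y_n,t_n)\leq\frac{u(y_n)-u(x_n)}{t_n}\leq Q\max_{[x_n,y_n]}|\nabla u|\longrightarrow0,
\]
which contradicts $\mu>0$. Hence $t>0$. Since $K$ is closed, $(x,y,t)$ belongs to $\mathcal K_T$ and is a maximizer.
\end{proof}

Next we show that the constraint $[x,y]\subseteq K$ is not active at a maximizer.

\begin{lemma}\label{lem:inside}
Every maximizer $(x,y,t)$ satisfies $[x,y]\subset U\cap B_{2R}$, and
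\begin{equation}\label{eq:ends}
\rho\,|\nabla v(x)|\geq\mu+(\omega_0)_+^k,\qquad\rho\,|\nabla u(y)|\geq\mu+(\omega_1)_+^k.
\end{equation}
\end{lemma}
\begin{proof}
For $0<s<1$, both $(x,z_s,st)$ and $(z_s,y,(1-s)t)$ belong to $\mathcal K_T$. By~\eqref{eq:add},
\[
u(z_s)-v(x)-t\int_0^s\big(\mu+(\omega_{s'})_+^k\big)\dd s'\leq0,\qquad
u(y)-v(z_s)-t\int_s^1\big(\mu+(\omega_{s'})_+^k\big)\dd s'\leq0.
\]
The first expression vanishes at $s=1$, and the second at $s=0$. Taking one-sided derivatives at these points, we get
\[
\nabla u(y)\cdot(y-x)\geq t\big(\mu+(\omega_1)_+^k\big),\qquad\nabla v(x)\cdot(y-x)\geq t\big(\mu+(\omega_0)_+^k\big).
\]
This proves~\eqref{eq:ends}. As $\mu>0$, it follows from~\eqref{eq:crit} that both endpoints of every maximizer lie in $U$.

Again by~\eqref{eq:add}, for $0<s<1$,
\[
\mu=\Phi(x,y,t)=s\,\Phi(x,z_s,st)+(1-s)\,\Phi(z_s,y,(1-s)t)+\frac{w(z_s)}t.
\]
If $w(z_s)=0$, then both values of $\Phi$ on the right must equal $\mu$. So $(x,z_s,st)$ is a maximizer with an endpoint outside $U$, which is impossible. Hence $[x,y]\subset U$, and $[x,y]\subset B_{2R}$ by~\eqref{eq:apriori}.
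\end{proof}

\begin{lemma}\label{lem:grad}
There are $T_0,\delta>0$ such that, for every $T\leq T_0$, every maximizer $(x,y,t)$ of $\Phi$ over $\mathcal K_T$ satisfies $|\nabla v(x)|\geq\delta$.
\end{lemma}
\begin{proof}
All constants in this proof are independent of $T$ and of the maximizer. By Lemma~\ref{lem:inside}, every segment close to $[x,y]$ lies in $K$. Thus, with $t$ fixed and $\ell=\ell(\cdot,\cdot,t)$, the function $u(y')-v(x')-\ell(x',y')$ has an unconstrained local maximum at $(x,y)$. Since $x\neq y$ and $k\geq3$, the function $\ell$ is $C^2$ near $(x,y)$. Put
\[
e=\frac{y-x}{|y-x|},\qquad m=k\int_0^1(\omega_s)_+^{k-1}\dd s.
\]
By~\eqref{eq:apriori}, $\omega_s\leq5Q$, so $m\leq C$. For $a,b\in\R^d$, let dots denote derivatives at $\varepsilon=0$ along $(x+\varepsilon a,y+\varepsilon b)$, and let $c_s=(1-s)a+sb$. Then
\begin{equation}\label{eq:dots}
\dot\omega_s=\frac{e\cdot(b-a)}t+2\Lambda z_s\cdot c_s,\qquad
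\ddot\omega_s=\frac{|b-a|^2-(e\cdot(b-a))^2}{t^2\rho}+2\Lambda|c_s|^2.
\end{equation}

\smallskip
\noindent\underline{\textbf{First derivatives.}} We have $\nabla u(y)=\nabla_y\ell$, $\nabla v(x)=-\nabla_x\ell$ and $\dot\ell=tk\int_0^1(\omega_s)_+^{k-1}\dot\omega_s\dd s$. Hence
\begin{equation}\label{eq:first}
|\nabla u(y)-me|\leq4\Lambda R\,tm,\qquad|\nabla v(x)-me|\leq4\Lambda R\,tm.
\end{equation}
These gradients are non-zero by~\eqref{eq:ends}, so $m>0$. We require $4\Lambda RT_0\leq\frac12$. Then both gradients lie in $\overline B_{m/2}(me)$, and their lengths are between $m/2$ and $2m$.

\smallskip
\noindent\underline{\textbf{Second derivatives.}} The function $s\mapsto(\omega_s)_+^k$ is convex. By H\"older's inequality and~\eqref{eq:ends},
\[
\Big(\frac mk\Big)^{1+\theta}\leq\int_0^1(\omega_s)_+^k\dd s\leq\max\big\{(\omega_0)_+^k,(\omega_1)_+^k\big\}\leq2m\rho.
\]
Thus $m/\rho\leq Cm^{1-\theta}$. H\"older's inequality also gives $\int_0^1(\omega_s)_+^{k-2}\dd s\leq(m/k)^{1-\theta}$, and $m\leq Cm^{1-\theta}$ since $m\leq C$. Using these three bounds and~\eqref{eq:dots}, we obtain
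\begin{equation}\label{eq:second}
\begin{aligned}
D^2\ell(x,y)\big[(a,b),(a,b)\big]&=tk\int_0^1\Big((k-1)(\omega_s)_+^{k-2}\dot\omega_s^2+(\omega_s)_+^{k-1}\ddot\omega_s\Big)\dd s\\
&\leq Ct\,m^{1-\theta}\Big(\frac{|b-a|^2}{t^2}+|a|^2+|b|^2\Big).
\end{aligned}
\end{equation}

\smallskip
\noindent\underline{\textbf{The source term.}} By~\eqref{eq:apriori} and~\eqref{eq:first}, the points $(x,v(x),\nabla v(x))$ and $(y,u(y),\nabla u(y))$ are at distance at most $Ct$. They lie in a fixed compact subset of $G\times J\times\R^d$, so $|f_v(x)-f_u(y)|\leq C_1t$. Let $C_2=(C_1+1)/c_0$, require $C_2T_0\leq1$, and take $\beta=\sqrt{1-C_2t}$. Then
\begin{equation}\label{eq:gain}
f_v(x)-\beta^2f_u(y)=f_v(x)-f_u(y)+C_2t\,f_u(y)\geq t.
\end{equation}
Let $a_i,b_i$ be as in Lemma~\ref{lem:sums}. On $\overline B_{m/2}(me)$ we have $|\mathbf S|\leq Cm^{(p-2)/2}$ and $|D\mathbf S|\leq Cm^{(p-4)/2}$, by homogeneity. Together with~\eqref{eq:first} and $0\leq1-\beta\leq C_2t$, this gives
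\[
|a_i|+|b_i|\leq Cm^{\frac{p-2}2},\qquad|b_i-a_i|\leq Ct\,m^{\frac{p-2}2}.
\]
Now Lemma~\ref{lem:sums}, \eqref{eq:second} and~\eqref{eq:gain} yield
\[
t\leq Ct\,m^{p-1-\theta}.
\]
The exponent $p-1-\theta$ is positive by~\eqref{eq:kQ}. So $m$ is bounded below by a positive constant, and the same is true of $|\nabla v(x)|\geq m/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:SCP}]
Let $T_n\to0$, and let $(x_n,y_n,t_n)$ maximize $\Phi$ over $\mathcal K_{T_n}$. A subsequence of $(x_n)$ converges to some $z\in K$. By~\eqref{eq:apriori} we have $w(z)=0$, and by Lemma~\ref{lem:grad} we have $|\nabla v(z)|\geq\delta$. This contradicts~\eqref{eq:crit}. Hence $U=\emptyset$ or $U=G$.
\end{proof}

\section{The strict Faber-Krahn type inequality}\label{sec:FK}
Following~\cite{AA}, we compare a minimizer with its polarization. Since the minimizer need not be continuous up to $\partial\Omega$, we use Lemma~\ref{lem:quasi} to pass across the boundary.

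\begin{proof}[Proof of Theorem~\ref{thm:FK}]
Write $\sigma=\sigma_H$ and $\gamma=\gamma_{1,q}(\Omega)$. By Proposition~\ref{prop:min}, there is a minimizer $u$ that is positive and $C^1$ in $\Omega$. We set $u=0$ at every point of $D\setminus\Omega$; this representative is quasicontinuous in $D$. The exceptional open sets can be taken symmetric, so $P_H(u)$ is also quasicontinuous. It is positive on $P_H(\Omega)$ and zero elsewhere. By Proposition~\ref{prop:pol}(iv), $P_H(u)$ belongs to $W_D(P_H(\Omega))$ and has the same norms as $u$. This proves~\eqref{eq:FK}.

\smallskip
\noindent(i) Open sets that differ by a set of capacity zero have the same space $W_D$, and $\gamma_{1,q}(\sigma(\Omega))=\gamma$. So each of the two conditions implies equality.

Conversely, assume that equality holds. Then $P_H(u)$ is a minimizer for $P_H(\Omega)$. The set $D\setminus P_H(\Omega)$ and its reflection cover $D\setminus\Omega$, so it has positive capacity. By Proposition~\ref{prop:min}, $P_H(u)$ agrees q.e.\ in $P_H(\Omega)$ with a positive solution $v\in C^1(P_H(\Omega))$ of $-\Delta_pv=\gamma v^{q-1}$. The set $G=P_H(\Omega)\cap H$ is a domain by Proposition~\ref{prop:pol}(ii), and
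\[
v=\max\{u,u\circ\sigma\}\quad\text{q.e.\ in }G.
\]
Replacing $(\Omega,u)$ by $(\sigma(\Omega),u\circ\sigma)$ does not change $P_H(\Omega)$ or $v$, and it interchanges the two conditions in (i). We may therefore assume that
\[
E=\{x\in G:u(x)=v(x)\}\neq\emptyset.
\]
As $v>0$, we have $E\subseteq\Omega\cap H$. In $\Omega\cap H$, the functions $u$ and $v$ are positive $C^1$ solutions of the same equation, and $u\leq v$ by continuity. Apply Theorem~\ref{thm:SCP} on each component of $\Omega\cap H$, with $J=(0,\infty)$ and $f(x,s,\xi)=\gamma s^{q-1}$. It shows that $E$ is a union of such components, so $E$ is open. By Lemma~\ref{lem:quasi} applied to $v-u$, we get $u=v>0$ q.e.\ in $G$. Since $u=0$ outside $\Omega$,
\begin{equation}\label{eq:capzero}
\capp(G\setminus\Omega)=0.
\end{equation}
By Proposition~\ref{prop:pol}(i), $\capp(P_H(\Omega)\,\triangle\,\Omega)=0$.

\smallskip
\noindent(ii) It suffices to deduce $G\subseteq\Omega$ from~\eqref{eq:capzero}. This is immediate for $p>d$. For any $p$, the open set $G\setminus\overline\Omega$ has measure zero and is therefore empty. So $G$ is contained in the interior of $\overline\Omega$, which settles the other case.
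\end{proof}

\section{Strict monotonicity of the first eigenvalues}\label{sec:mono}
\subsection{Translations and rotations of an obstacle}
Both theorems follow from one lemma.

\begin{lemma}\label{lem:obstacle}
Assume~\ref{A1}, with $\Omega\setminus\Ob$ connected. Let $H\in\mathscr H$ satisfy $\sigma_H(D)=D$, $P_H(\Omega)=\Omega$, $P_H(\Ob)=\Ob$ and $\Ob\cup\sigma_H(\Ob)\subset\Omega$. If neither $\Omega$ nor $\Ob$ has its barycentre on $\partial H$, then $\gamma_{1,q}(\Omega\setminus\sigma_H(\Ob))<\gamma_{1,q}(\Omega\setminus\Ob)$.
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:pol}(iii), $P_H(\Omega\setminus\Ob)=\Omega\setminus\sigma_H(\Ob)$. This set differs from $\Omega\setminus\Ob$ by $\Ob\,\triangle\,\sigma_H(\Ob)$, and from $\sigma_H(\Omega\setminus\Ob)$ by $\Omega\,\triangle\,\sigma_H(\Omega)$. Both differences have positive measure, by the assumption on the barycentres. Now apply Theorem~\ref{thm:FK}.
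\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trans}]
Let $s<t$ in $I$, and let $H=H_{(s+t)/2}$. Then $P_H(\Omega)=\Omega$, and Steiner symmetry gives $P_H(\Ob_s)=\Ob_s$ and $\sigma_H(\Ob_s)=\Ob_t$. The barycentre of $\Ob_s$ lies on $\partial H_s$. That of $\Omega$ lies in $\overline{H_s}$, because $P_{H_s}(\Omega)=\Omega$. Neither is on $\partial H$, so Lemma~\ref{lem:obstacle} applies to $\Ob_s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rot}]
The half-space $H=\{x:x\cdot(\xi-\xi')>0\}$ contains $\eta$ and $\xi$, and $\sigma_H(\xi)=\xi'$. Hence $P_H(\Omega)=\Omega$, $P_H(\Ob^\xi)=\Ob^\xi$ and $\sigma_H(\Ob^\xi)=\Ob^{\xi'}$. Each sphere about the origin meets $\Omega$ in a cap with axis $\eta$. The first moment of such a cap is a positive multiple of $\eta$, unless the cap has zero or full measure. Since $\Omega$ is not almost everywhere radial, its barycentre is a positive multiple of $\eta$. Likewise, the barycentre of $\Ob^\xi$ is a positive multiple of $\xi$. So Lemma~\ref{lem:obstacle} applies to $\Ob^\xi$.
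\end{proof}

\subsection{Eccentric annuli with an outer Neumann boundary}
Fix $0<s<R-r$. Let $a=se_1$, $\Omega=B_R(0)\setminus\overline B_r(a)$ and $\tau(s)=\tau_1(\Omega)$. This eigenvalue is simple (see~\cite[Section~1]{AA}); let $u$ be its positive eigenfunction with $\|u\|_p=1$. It is bounded, so $u\in C^{1,\alpha}(\overline\Omega)$ by Lieberman's boundary regularity theorems~\cite{Lieb}, and $\nabla u(x)\cdot x=0$ for $|x|=R$. By Proposition~\ref{prop:Vaz}, $u>0$ on the outer sphere, and $\nabla u(x)$ is a positive multiple of $x-a$ on the inner sphere. By Schauder theory, $u$ is $C^2$ in a closed collar of the inner sphere.

As in the linear case~\cite{AAK}, we combine a monotonicity property of $u$ with the Hadamard formula. We obtain the monotonicity from a maximum principle for pairs of points, suggested by the mirror couplings in~\cite{PG}. Let
\[
\mathcal P=\big\{(x,y)\in\overline\Omega\times\overline\Omega:\ |x|\geq|y|,\ |x-a|\leq|y-a|\big\}.
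\]
To $(x,y)\in\mathcal P$ with $x\neq y$ we associate $H=\{z:|z-y|<|z-x|\}$, $\sigma=\sigma_H$ and $G_H=\Omega\setminus\overline H$. Then $\sigma(x)=y$, $0\in\overline H$ and $a\notin H$. For $z\notin H$ we thus have $|\sigma(z)|\leq|z|$ and $|\sigma(z)-a|\geq|z-a|$. Therefore
\begin{equation}\label{eq:cap}
\sigma(G_H)\subset\Omega,\qquad(z,\sigma(z))\in\mathcal P\quad\text{for all }z\in\overline\Omega\setminus H.
\end{equation}
If in addition $a\in\partial H$ and $u<\kappa\,u\circ\sigma$ in $G_H$ for some $\kappa>0$, then
\begin{equation}\label{eq:hopf}
|\nabla u(z)|<\kappa|\nabla u(\sigma(z))|\quad\text{for all }z\in\partial B_r(a)\setminus\overline H.
\end{equation}
Indeed, the gradients of $u$ and $\kappa\,u\circ\sigma$ at $z$ are positive multiples of $z-a$. By~\eqref{eq:lin}, near $z$ the function $\kappa\,u\circ\sigma-u$ is a positive supersolution of a uniformly elliptic linear equation with $C^1$ coefficients. It vanishes at $z$, so Hopf's lemma~\cite[Lemma~3.4]{GT} gives~\eqref{eq:hopf}.

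\begin{lemma}\label{lem:twopoint}
We have $u(x)\leq u(y)$ for all $(x,y)\in\mathcal P$. The inequality is strict if $|y|<|x|=R$.
\end{lemma}
\begin{proof}
The function $g(z)=u(z)/(|z-a|-r)$ extends to a positive continuous function on $\overline\Omega$, equal to $|\nabla u|$ on the inner sphere. For $(x,y)\in\mathcal P$ with $|y-a|>r$, we have $u(x)/u(y)\leq g(x)/g(y)$. So the supremum $\kappa$ of $u(x)/u(y)$ over these pairs is finite. Also $\kappa\geq1$, and $u(x)\leq\kappa u(y)$ on all of $\mathcal P$.

\smallskip
\noindent\underline{\textbf{Step 1:}} \emph{If $(x,y)\in\mathcal P$ and $|y|<|x|=R$, then $u(x)<\kappa u(y)$.}
Suppose that equality holds. Note that $y\in\Omega$. For $z$ near $y$ with $|z-a|\geq|x-a|$, we have $(x,z)\in\mathcal P$, and hence $u(z)\geq u(y)$. By Proposition~\ref{prop:Vaz}, $u$ has no local minimum in $\Omega$, so $|y-a|=|x-a|$. The same proposition, in a small ball touching $B_{|y-a|}(a)$ from outside at $y$, gives $\nabla u(y)=c(y-a)$ with $c>0$. Since $a\in\partial H$, we get $\nabla(u\circ\sigma)(x)=c(x-a)$.

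By~\eqref{eq:cap}, $w=\kappa\,u\circ\sigma-u$ is non-negative on $\overline\Omega$ near $x$, and $w(x)=0$. Hence $\nabla w(x)\cdot x\leq0$. But the Neumann condition gives
\[
\nabla w(x)\cdot x=\kappa c\,(x-a)\cdot x\geq\kappa cR(R-s)>0,
\]
a contradiction.

\smallskip
\noindent\underline{\textbf{Step 2:}} \emph{$\kappa=1$.}
Suppose that $\kappa>1$, and let $(x,y)\in\mathcal P$ be a limit of a maximizing sequence. Then $\kappa\leq g(x)/g(y)$, so $x\neq y$; let $H$ be the associated half-space. As $\Omega$ is connected and meets $H$, each component of $G_H$ has a boundary point on $\Omega\cap\partial H$, and there $u<\kappa\,u\circ\sigma$. By~\eqref{eq:cap} and Theorem~\ref{thm:SCP}, $u<\kappa\,u\circ\sigma$ in all of $G_H$.

If $|y-a|=r$, then $|x-a|=r$ and $a\in\partial H$, and~\eqref{eq:hopf} gives $g(x)<\kappa g(y)$, which is false. So $u(x)=\kappa u(y)>0$. Then $x$ is neither in $G_H$ nor on the inner sphere, and thus $|x|=R$. By Step~1, $|y|=R$, that is, $0\in\partial H$. Since $a\notin H$, we get $P_H(\Omega)=\Omega$. As in the proof of~\eqref{eq:FK}, with $D=B_R(0)$, the function $P_H(u)$ is a normalized positive first eigenfunction. By simplicity $P_H(u)=u$, and so $u(x)\leq u(y)$. This contradicts $\kappa>1$.
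\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:annulus}]
The pair $x=Re_1$, $y=(2s-R)e_1$ lies in $\mathcal P$ and has $|y|<R$. Its half-space is $H=\{z:z_1<s\}$. In polar coordinates about $a$, one sees that $G_H$ is connected. By Lemma~\ref{lem:twopoint} and~\eqref{eq:cap}, $u\leq u\circ\sigma$ and $u\not\equiv u\circ\sigma$ in $G_H$. Theorem~\ref{thm:SCP} and~\eqref{eq:hopf} now give
\begin{equation}\label{eq:flux}
|\nabla u(z)|<|\nabla u(\sigma(z))|\quad\text{for }z\in\partial B_r(a)\text{ with }z_1>s.
\end{equation}

Let $\chi\in C_c^\infty(B_R(0))$ be equal to $1$ near $\overline B_r(a)$, and such that $u$ is $C^2$ with $\nabla u\neq0$ near $\overline\Omega\cap\operatorname{supp}\chi$. For small $|\varepsilon|$, the diffeomorphism $F_\varepsilon(z)=z+\varepsilon\chi(z)e_1$ maps $\Omega$ onto $B_R(0)\setminus\overline B_r((s+\varepsilon)e_1)$. Transporting test functions by $F_\varepsilon$ and its inverse shows that $\tau$ is continuous at $s$; the same argument works at $s=0$.

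Let $\mathcal R(\varepsilon)$ be the Rayleigh quotient of $u\circ F_\varepsilon^{-1}$. Then $\tau(s+\varepsilon)\leq\mathcal R(\varepsilon)$ and $\tau(s)=\mathcal R(0)$. A change of variables gives
\[
\mathcal R'(0)=\int_\Omega V\cdot\nabla\chi\dd z,\qquad V=\big(|\nabla u|^p-\tau(s)u^p\big)e_1-p\,|\nabla u|^{p-2}\,\partial_1u\,\nabla u.
\]
By the equation, ${\rm div}\,V=0$ on $\Omega\cap\operatorname{supp}\chi$. The divergence theorem and~\eqref{eq:flux} yield
\[
\mathcal R'(0)=(p-1)\int_{\partial B_r(a)}|\nabla u|^p\,\frac{z_1-s}r\dd S<0.
\]
So the upper right Dini derivative of $\tau$ is negative at every point of $(0,R-r)$. Being continuous, $\tau$ is strictly decreasing on $[0,R-r)$.
\end{proof}

\section{Some examples and remarks}\label{sec:examples}
\subsection{A non-symmetric Neumann boundary}
A large room behind a thin neck with Neumann walls makes the first eigenvalue small. Polarization can move most of the room to the other side, where it is attached by a wide passage.

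\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $L>3$, $0<\varepsilon<\frac12$, $H=\{x:x_1>0\}$ and $I_c=(-c,c)^{d-1}$. For $a,b\geq3$, put
\[
V(a,b)=\big((-a,-2)\times I_1\big)\cup\big([-2,-1]\times I_\varepsilon\big)\cup\big((-1,b)\times I_1\big).
\]
From the definition, $P_H(V(L,3))=V(3,L)$.

For $\tau_1$, take $\Oout=V(L,3)$ and $\Oin=(-\frac12,\frac12)^d$. Then $P_H(\Omega)=V(3,L)\setminus\overline{\Oin}$.

For $\nu_1$, let $Z=(-L-1,L+1)\times I_2$ and $Y=(-1,1)\times(-1,3)\times(-1,1)^{d-2}$, and take
\[
\Oout=(-L-2,L+2)\times I_3,\qquad\Oin=Z\setminus\overline{V(L,3)\cup Y}.
\]
The set $\Oin$ is a box with a tree-shaped cavity that opens to the outside through $Y$, so it is homeomorphic to a ball. With the symmetric domain $F=(\Oout\setminus\overline Z)\cup Y$, we have $\Omega=F\cup V(L,3)$ and $P_H(\Omega)=F\cup V(3,L)$.

In both cases $\Omega$ and $P_H(\Omega)$ are Lipschitz domains and $H$ is admissible. Let $\gamma$ denote the eigenvalue in question. The test function equal to $\min\{1,(-1-x_1)_+\}$ on $V(L,3)$, and to zero on the rest of $\Omega$, gives
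\begin{equation}\label{eq:upper}
\gamma(\Omega)\leq\frac{\varepsilon^{d-1}}{L-2}.
\end{equation}

Now let $\psi$ be a test function for $\gamma(P_H(\Omega))$, extended by zero to $\Oin$ in the case of $\tau_1$, and let $\mathcal E=\int|\nabla\psi|^p$. Below, $C$ depends only on $d$ and $p$, while $C_L$ may also depend on $L$. The function $\psi$ vanishes on $(-\frac12,\frac12)^d$ in the first case, and on the face $\{x_2=3\}$ of $Y$ in the second. So Poincar\'e's inequality gives $\int_{(-1,1)^d}|\psi|^p\leq C\mathcal E$. In the second case it also gives $\int_F|\psi|^p\leq C_L\mathcal E$. Integrating from the cube $(-1,1)^d$ along lines parallel to $e_1$, we get
\[
\int_{(-3,1)\times I_\varepsilon}|\psi|^p\leq C\mathcal E,\qquad\int_{(-1,L)\times I_1}|\psi|^p\leq C_L\mathcal E.
\]
Let $c$ be the mean of $\psi$ on the remaining room $X=(-3,-2)\times I_1$. Then $\int_X|\psi-c|^p\leq C\mathcal E$. Restricting this to $(-3,-2)\times I_\varepsilon$ and using the first bound above, we find $\varepsilon^{d-1}|c|^p\leq C\mathcal E$. Thus $\int_X|\psi|^p\leq C\varepsilon^{1-d}\mathcal E$. Adding the estimates gives $\gamma(P_H(\Omega))\geq(C\varepsilon^{1-d}+C_L)^{-1}$. With~\eqref{eq:upper},
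\[
\frac{\gamma(P_H(\Omega))}{\gamma(\Omega)}\geq\frac{L-2}{C+C_L\varepsilon^{d-1}}.
\]
The right-hand side exceeds $N$ if we first take $L$ large and then $\varepsilon$ small.
\end{proof}

\begin{remark}
For $\tau_1$, no symmetry is needed when $\Oout$ and $\Oin$ are both balls. Let $H$ be admissible. If the two centres lie strictly on the same side of $\partial H$, then $P_H(\Omega)$ is an annulus with the same radii whose centres are farther apart, and $\tau_1(P_H(\Omega))<\tau_1(\Omega)$ by Theorem~\ref{thm:annulus}. In all other positions~\eqref{eq:trivial} holds.
\end{remark}

\subsection{The other hypotheses}
\begin{remark}
For $p\leq d$, the exceptional sets in Theorem~\ref{thm:FK}(i) do occur. Take a ball centred on $\partial H$, and remove one point on each side of $\partial H$, the two points not being mirror images. Then $\lambda_1(P_H(\Omega))=\lambda_1(\Omega)$, but~\eqref{eq:trivial} fails. Connectedness of $\Omega$ is needed for every $p$. To see this, add to the ball two small distant balls, one on each side and each disjoint from the reflection of the other. The large ball then determines $\lambda_1$ both before and after polarization.
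\end{remark}

\begin{remark}
The non-vanishing condition on $f$ cannot be removed from Theorem~\ref{thm:SCP}. For $p>2$ and a suitable $c>0$, both $u=0$ and $v=c|x_1|^{p/(p-2)}$ solve $-\Delta_pu=-u$, and they touch along a hyperplane. The theorem says nothing about $p$-harmonic functions. Also, unlike~\cite{DS,Le}, our proof does not give a Harnack inequality for $v-u$.
\end{remark}

\end{document}
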